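\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\epsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Goldstone gap of the two-cavity supersolid beyond threshold\\
and its cancellation by intercavity scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bosons in two crossed optical cavities form a supersolid whose $U(1)$ symmetry is
only approximate, so that its Goldstone mode is gapped. We determine this gap for
an ideal Bose gas, keeping direct intercavity scattering and all momentum states,
and show how to remove it. For a red-detuned pump and isolated atomic layers, we
prove that the ordered state has equal intensities in both cavities and a nonzero
Goldstone mass at every positive temperature, pump strength and total intensity
$I$. For the full model at zero temperature, we express the Goldstone frequency
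through $I$, the second harmonic of the density and the superfluid fraction. The
relative error is of order $E_R/V$ at any fixed distance from threshold, where $V$
is the depth of the confining lattice and $E_R$ the recoil energy. For a
blue-detuned pump and an auxiliary lattice, intercavity scattering cancels the
leading anisotropy at finite $V$. The pinning energy then scales as $V^{-5/2}$
instead of $V^{-1}$, and as $I^4$ instead of $I^2$ at small intensity. At two pump
strengths the gap vanishes exactly, although the intensity is finite.
\end{abstract}

\section{Introduction}

A supersolid can be displaced at no cost in energy, like any crystal, but only part
of its mass follows the displacement~\cite{andreev,leggett}. The first property is
reflected in a Goldstone mode and the second in a nonzero superfluid fraction $f_s$.
For atoms which order by scattering light into a cavity~\cite{baumann,review}, the
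first property is difficult to obtain because the mirrors fix the position of the
crystal. Ring cavities avoid the problem by using running
waves~\cite{ring1,ring2,ring3}. L\'eonard and coworkers instead combined two
standing-wave cavities, so that a shift of the crystal corresponds to a transfer of
light from one cavity to the other~\cite{leonard1}. They also observed the
associated amplitude and phase modes~\cite{leonard2}.

The symmetry of this second arrangement is not exact. Lang, Piazza and
Zwerger~\cite{lang} showed that scattering processes of fourth order favor equal
intensities $I_1=I_2$ and produce a Goldstone mass $m_G\propto\sqrt I$ near
threshold, where $I=I_1+I_2$. They omitted direct scattering between the cavities,
estimated the pinning energy by dropping the kinetic energy, and solved the
mean-field equations numerically for selected parameters. Wu, Chen and
Zhai~\cite{wu} wrote the quartic Landau coefficients as sums over Bloch bands. They
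found that these become isotropic for an infinitely deep pump lattice, and listed
negligible intercavity scattering among the necessary conditions. That scattering
was studied in few-mode models in~\cite{gopal,morales} and tuned experimentally
in~\cite{morales}. In the theory of~\cite{morales} it enters through its square and
always favors two occupied cavities. The resulting picture, summarized
in~\cite{review}, is that the symmetry is restored only at the critical point.

Here we go beyond this picture in three steps. In section~\ref{sec:sign} we prove,
for isolated layers, that a red-detuned pump always selects $I_1=I_2$ and always
leaves a gap. No small parameter is needed. In sections~\ref{sec:GL}
and~\ref{sec:modes} we solve the full model in a deep lattice without expanding in
the order parameter. This gives the pinning energy and the Goldstone frequency,
Eq.~\eqref{eq:main}, with their exact coefficients. In section~\ref{sec:cancel} we
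use a contribution that is \emph{linear} in the intercavity scattering, and thus
changes sign with the atomic detuning, to close the gap inside the ordered phase.
As in~\cite{lang}, we consider an ideal gas in the thermodynamic limit, where the
mean-field treatment of the cavity amplitudes is exact~\cite{piazza}. Cavity loss
is not included.

\section{Model and symmetries}
\label{sec:model}

We use the geometry of~\cite{leonard1,lang}. The pump has the profile
$\cos(k_0Y+\pi/2)$ and the cavities have the profiles
$u_{1,2}=\cos[k_0(\sqrt3X\pm Y)/2]$. We set $\hbar=k_B=1$ and measure energies in
units of $E_R=k_0^2/2m$. In the coordinates $\xi=qk_0X$ and $y=k_0Y+\pi/2$, with
$q^2=3/4$, the Hamiltonian of $N$ atoms is
$\delta\sum_i\hat a_i^\dagger\hat a_i+\sum_{j=1}^N\hat h_j$, where
\begin{equation}
\hat h=-\partial_y^2-q^2\partial_\xi^2+V\sin^2y
-\sqrt{V_pU_0}\,\cos y\sum_iu_i(\hat a_i+\hat a_i^\dagger)
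+\sigma U_0\sum_{i,k}u_iu_k\hat a_i^\dagger\hat a_k .
\label{eq:model}
\end{equation}
The motion along $Z$ is free. Both cavities lie $\delta>0$ above the pump frequency.
The light shifts of the pump and of one cavity photon are
$V_p=\Omega^2/|\Delta_A|$ and $U_0=g^2/|\Delta_A|$, and $\sigma$ is the sign of the
atomic detuning $\Delta_A$. The sign of the interference term has been absorbed in
the $\hat a_i$.

The experiment~\cite{leonard1} has $\sigma=-1$ and $V=V_p$. Putting $\sigma=0$ and
including the dispersive shift in $\delta$ gives the model of~\cite{lang}. We also
allow $V\ne V_p$, which describes an auxiliary lattice of the same period that does
not scatter into the cavities.

We replace $\hat a_i$ by $\alpha_i$ and assume $\delta>2NU_0$. An imaginary part of
$\alpha$ costs the energy $\delta|{\rm Im}\,\alpha|^2$ and gains at most
$2NU_0|{\rm Im}\,\alpha|^2$, so the equilibrium amplitudes are real. We write
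\begin{equation}
(\alpha_1,\alpha_2)=\sqrt I\,\big(\cos(\tfrac\pi4-\theta),\,\sin(\tfrac\pi4-\theta)\big),
\qquad I_1-I_2=I\sin2\theta ,
\end{equation}
so that $\theta$ is measured from the balanced state. With the parameters
\begin{equation}
\eps=V^{-1/2},\qquad v=2\sqrt{V_pU_0I},\qquad
\nu=\frac{\sigma\sqrt V}{2V_p},\qquad \Lambda=\frac{NU_0V_p}{\delta},
\end{equation}
the single-particle Hamiltonian becomes
\begin{align}
h&=-\partial_y^2-q^2\partial_\xi^2+\eps^{-2}\sin^2y-v\cos y\;u_\theta
+\tfrac12\eps\nu v^2u_\theta^2,\label{eq:h}\\
u_\theta&=\cos(y/2)\cos(\xi-\theta)+\sin(y/2)\cos(\xi+\theta).\label{eq:u}
\end{align}
The experiment corresponds to $\nu=-\eps/2$. The Ginzburg--Landau potential per atom
is
\begin{equation}
F(v,\theta)=\frac{v^2}{4\Lambda}+f(v,\theta),
\label{eq:F}
\end{equation}
where $f$ is the free energy per atom of an ideal Bose gas with Hamiltonian $h$. At
$T=0$ it equals the lowest eigenvalue $e(v,\theta)$ of $h$. Following~\cite{lang},
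we define the Goldstone and Higgs masses, up to a common factor, by the curvatures
$m_G^2=v^{-2}\partial_\theta^2F$ and $m_H^2=\partial_v^2F$ at the minimum.

On the line $y=0$ a change of $\theta$ is a translation, which is the origin of the
approximate symmetry~\cite{leonard1,lang,wu}. The exact symmetries that we need are
the following. First, $h$ is invariant under
\begin{equation}
(\theta,\xi,y)\to(-\theta,-\xi,y),\qquad
(\theta,\xi,y)\to(\theta+\tfrac\pi2,\xi+\tfrac\pi2,-y).
\label{eq:sym}
\end{equation}
Hence $F$ is a cosine series in $4\theta$. Second, each of the two inversions
\begin{equation}
(\xi,y)\to(\pi-\xi,\pi-y),\qquad(\xi,y)\to(-\xi,-\pi-y)
\label{eq:inv}
\end{equation}
reverses the signs of $\cos y$, $u_1$ and $u_2$. They leave \eqref{eq:model}
invariant for arbitrary complex amplitudes, and they map the layer $|y|<\pi/2$ onto
its two neighbors. All layers are therefore equivalent.

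\section{Free energy and selection of the balanced state}
\label{sec:sign}

We first determine the sign of the anisotropy for $\nu\le0$, which covers every
red-detuned pump. In this section only, we suppress tunneling between the layers by
hard walls at the pump nodes $y=\pm\pi/2$. We will show that for all $V$, all $v>0$,
all $T>0$ and all areal densities $n$ there is a constant $c>0$ such that
\begin{equation}
F(v,\theta)-F(v,0)\ \ge\ c\,(1-\cos4\theta)\qquad\text{for all }\theta .
\label{eq:sign}
\end{equation}
The method is an expansion with positive terms, of the kind used for correlation
inequalities of rotors~\cite{ginibre}.

Write $h=h_\perp-q^2\partial_\xi^2-W$ with $h_\perp=-\partial_y^2+V\sin^2y$. By
\eqref{eq:h} and \eqref{eq:u}, for $\nu\le0$ the function $W$ is a finite sum of
terms
\begin{equation}
w(y)\,e^{im\xi}e^{il\theta},\qquad m,l\in\mathbb Z,
\label{eq:vertex}
\end{equation}
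in which $w$ is either even or odd and is positive on $0<y<\pi/2$. Let $K_t(\theta)$
be the trace of $e^{-th}$ per unit area, including the free motion along $Z$. Its
Dyson series in $W$ converges absolutely because the $w$ are bounded. For given
vertices $j=1,\dots,r$ and time intervals $t_j$ between them, the integrand is a
positive constant times
\begin{equation}
e^{i\theta\sum_jl_j}\;\delta_{\sum_jm_j,0}
\int dk\,e^{-q^2\sum_jt_j(k+m_1+\dots+m_j)^2}\;
{\rm tr}\prod_j e^{-t_jh_\perp}w_j .
\label{eq:dyson}
\end{equation}

The $k$ integral is positive. To evaluate the transverse trace, represent even and
odd functions by their restrictions to $(0,\pi/2)$. In these two sectors
$e^{-th_\perp}$ is the heat kernel with a Neumann or a Dirichlet condition at $y=0$,
and both kernels are positive. Each $w_j$ multiplies by a positive function, and it
exchanges the sectors if it is odd. The trace is thus strictly positive when the
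number of odd $w_j$ is even, and zero otherwise. Together with \eqref{eq:sym} this
gives
\begin{equation}
K_t(\theta)=\sum_{k\ge0}K_t^{(k)}\cos4k\theta,\qquad K_t^{(k)}\ge0 .
\end{equation}
Moreover $K_t^{(1)}>0$, since it contains the term with two vertices
$\cos y\,\sin(y/2)e^{i(\xi+\theta)}$ and two vertices
$\cos y\,\cos(y/2)e^{-i(\xi-\theta)}$.

The pressure of the layer is
$p(\mu,\theta)=T\sum_{\ell\ge1}\ell^{-1}e^{\ell\mu/T}K_{\ell/T}(\theta)$, and
$nf=\sup_\mu[n\mu-p]$. A two-dimensional ideal gas does not condense at $T>0$. For
$\theta=0$ the supremum is therefore attained at some $\mu_0$ below the spectrum.
Since $K_t(\theta)\le K_t(0)$, the series at $\mu_0$ converges for every $\theta$.
Using $\mu_0$ as a trial value, we obtain
\begin{equation}
n[f(v,\theta)-f(v,0)]\ge p(\mu_0,0)-p(\mu_0,\theta)
\ge Te^{\mu_0/T}K^{(1)}_{1/T}\,(1-\cos4\theta),
\end{equation}
which proves \eqref{eq:sign}.

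Every superradiant equilibrium state thus has $I_1=I_2$ and $m_G^2\ge16c/v^2>0$. The
proof is unchanged if $V\sin^2y$ is replaced by any bounded even potential. With red
detuning, no choice of pump power, temperature or symmetric confinement of the
layers can close the gap.

\section{Ginzburg--Landau potential in a deep lattice}
\label{sec:GL}

We now remove the walls and set $T=0$. We expand in $\eps$, with $v$ and $\nu$ in
arbitrary bounded sets. Since $v$ need not be small, the expansion covers both a weak
density modulation and a well-developed crystal.

With $x=\xi-\theta$, the angle enters \eqref{eq:h} only through $C=\cos(x+2\theta)$:
\begin{align}
h&=h_e-CS_1+C^2S_2,\notag\\
h_e&=h_\perp-q^2\partial_x^2-v\cos y\cos(y/2)\cos x
+\tfrac12\eps\nu v^2\cos^2(y/2)\cos^2x,\notag\\
S_1&=v\cos y\sin(y/2)-\tfrac12\eps\nu v^2\sin y\cos x,\qquad
S_2=\tfrac12\eps\nu v^2\sin^2(y/2).
\end{align}
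Put $y=\sqrt\eps\,\zeta$. The dominant part of $h$ is the oscillator
$\eps^{-1}(-\partial_\zeta^2+\zeta^2)$. The rest of $h_e$ is
$h_1-\zeta^4/3+O(\eps)$, with the Mathieu operator
\begin{equation}
h_1=-q^2\partial_x^2-v\cos x .
\end{equation}
Furthermore $S_1=\frac12\eps^{1/2}v\zeta+O(\eps^{3/2})$ and
$S_2=\frac18\eps^2\nu v^2\zeta^2+O(\eps^3)$.

We decouple the lowest oscillator level by a Schrieffer--Wolff
transformation~\cite{bravyi}, at first as a formal series. Consider a term with
$m_0$ vertices from the rest of $h_e$, $m_1$ vertices $CS_1$ and $m_2$ vertices
$C^2S_2$. It has $m_0+m_1+m_2-1$ energy denominators, each of which contributes a
factor $\eps$. Parity in $\zeta$ requires its degree in $C$ to be even,
$m_1+2m_2=2j$, and its order is then $\eps^{3j-1+m_0}$. Sorted by degree in $C$, the
effective Hamiltonian is
\begin{equation}
H_{\rm eff}=H^{(0)}+H^{(2)}+H^{(4)}+\dots,\qquad H^{(2j)}=O(\eps^{3j-1})\quad(j\ge1).
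\end{equation}
Since $\cos y\cos(y/2)=1-\frac58y^2+\dots$ and $\av{\zeta^2}=1/2$, we have
$H^{(0)}={\rm const}+H_0+O(\eps^2)$ with
\begin{equation}
H_0=-q^2\partial_x^2-v\big(1-\tfrac5{16}\eps\big)\cos x+\tfrac12\eps\nu v^2\cos^2x .
\label{eq:H0}
\end{equation}

The leading part of each $H^{(2j)}$ has $m_0=0$, so $C$ may be treated as a number in
it. With $b=\eps^3v^2C^2/8$, these parts are generated by the ground-state energy of
a displaced oscillator with modified frequency,
\begin{equation}
\frac1\eps\Big[\sqrt{1+\nu b}-\frac{b}{2(1+\nu b)}\Big]
=\frac1\eps-\frac{1-\nu}{16}\,\eps^2v^2C^2
+\frac{\nu(4-\nu)}{512}\,\eps^5v^4C^4+\dots
\label{eq:osc}
\end{equation}
The factor $1-\nu$ contains two mechanisms. Pump--cavity interference bends the layer
and always lowers the energy. The cavity light itself changes the zero-point energy
of the layer, with a sign set by $\Delta_A$.

We need $H^{(2)}$ to one more order. Let $\varphi$ be the ground state of one well of
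$h_\perp$, let $\av{\cdot}_\perp$ be the average in this state, and let $R$ be the
reduced resolvent of that well. Third-order perturbation theory gives
\begin{equation}
H^{(2)}=C^2\big(\av{S_2}_\perp-\av{S_1RS_1}_\perp\big)
-\tfrac12\av{S_1R^2S_1}_\perp\,[C,[C,h_1]]+O(\eps^4),
\label{eq:SW}
\end{equation}
where $-\frac12[C,[C,h_1]]=q^2(1-C^2)$. The transverse energy is
$\sqrt V-\frac14+O(\eps)$. Its derivative with respect to $V$ gives
$\av{\sin^2y}_\perp=\eps/2+O(\eps^3)$, while
$\av{y^4}_\perp=\frac34\eps^2+O(\eps^3)$. Differentiating the equation for $\varphi$
with respect to $y$ gives $R\sin2y\,\varphi=-\eps^2\varphi'$, and hence
$\av{\Phi R\sin2y}_\perp=\frac12\eps^2\av{\Phi'}_\perp$ for any function $\Phi(y)$.
We insert $\sin^2(y/2)=\frac14\sin^2y+\frac1{16}y^4+\dots$ and
$\cos y\sin(y/2)=\frac14\sin2y+\frac1{16}y^3+\dots$ and find, up to $O(\eps^4)$,
\begin{gather}
\av{S_2}_\perp=\frac{\eps^2v^2}{16}\,\nu\big(1+\tfrac38\eps\big),\qquad
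\av{S_1R^2S_1}_\perp=\frac{\eps^3v^2}{32},\notag\\
\av{S_1RS_1}_\perp=\frac{\eps^2v^2}{16}\big(1-\tfrac58\eps-2\eps\nu v\cos x\big).
\end{gather}
Apart from a constant, \eqref{eq:SW} becomes
\begin{equation}
H^{(2)}=-\frac{\eps^2v^2}{16}\,C^2
\Big[1-\nu-\eps\big(\tfrac14+\tfrac38\nu+2\nu v\cos x\big)\Big]+O(\eps^4).
\end{equation}

Let $\psi_0$ be the normalized ground state of $H_0$, let $\rho=\psi_0^2$, and define
\begin{equation}
\rho_k=\int_0^{2\pi}\rho(x)\cos kx\,dx .
\end{equation}
At $\eps=0$ the off-diagonal elements of $H_0$ in the plane-wave basis are $-v/2$.
All Fourier coefficients of $\psi_0$ are therefore positive, and the $k$th is of exact
order $v^{|k|}$ at small $v$. Thus $\rho_k/v^k$ has positive upper and lower bounds on
bounded intervals of $v$. By continuity this remains true for small $\eps$.

The expectation value of $H^{(2)}$ is quadratic in $C$, so to all orders in $\eps$ it
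contains no harmonic beyond $4\theta$. Higher harmonics start with $\av{H^{(4)}}$ and
with the second order in $H^{(2)}$. We separate the Fourier series of the energy as
\begin{equation}
e(v,\theta)=e_0(v)-A_4(v)\cos4\theta+r(v,\theta),
\label{eq:e}
\end{equation}
where $r$ contains the harmonics $8\theta,12\theta,\dots$ The highest harmonics of
$C^2$ and $C^4$ are $\frac12\cos(2x+4\theta)$ and $\frac18\cos(4x+8\theta)$, which
gives
\begin{align}
A_4&=\frac{\eps^2v^2}{32}\Big\{\big[1-\nu-\eps\big(\tfrac14+\tfrac38\nu\big)\big]\rho_2
-\eps\nu v(\rho_1+\rho_3)\Big\}+O(\eps^4v^4),\label{eq:A4}\\
r&=A_8\cos8\theta+O\big(\eps^4(|1-\nu|+\eps)^2v^8\big),\qquad
A_8=\frac{\nu(4-\nu)}{4096}\,\eps^5v^4\rho_4 .\label{eq:A8}
\end{align}

We now show that these formulas hold for the exact eigenvalue, including tunneling
and with the stated powers of $v$ in the errors. We use the quasimode method of
semiclassical analysis~\cite{simon}, in four steps.

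(i) The ground state $\psi$ of $h$ is positive and periodic. It therefore lies in the
space $\mathcal S$ of functions that have period $2\pi$ in $\xi$ and are invariant
under \eqref{eq:inv}. Such functions are determined by their values on one layer. By
the min--max principle, the eigenvalues in $\mathcal S$ lie between the Neumann and
Dirichlet eigenvalues of that layer. For either boundary condition, $h_\perp$ has a
lowest level $\eps^{-1}-\frac14+o(1)$ concentrated at $y=0$, and a gap of order
$\eps^{-1}$. The remaining potential is bounded, so the low eigenvalues are those of
$h_1$ plus $\eps^{-1}-\frac14+o(1)$. Hence $h$ has a gap $\Gamma$ in $\mathcal S$ that
stays bounded away from zero. The low-lying state that is antisymmetric between
neighboring layers does not belong to $\mathcal S$.

(ii) Each term of the formal eigenfunction is a Gaussian times a polynomial in
$\zeta$ with smooth coefficients in $x$. We truncate the series, cut it off inside the
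layer with an exponentially small error, and continue it by \eqref{eq:inv}. The
result lies in $\mathcal S$ and solves the eigenvalue equation up to any prescribed
power of $\eps$. By (i) and the spectral theorem, the formal series for $e$ and $\psi$
are asymptotic to all orders. The same argument applies when the reduced resolvent of
$h$ acts on a vector with such an expansion.

(iii) All derivatives of $h$ with respect to $\nu$ and to
$\mathbf v=(v\cos\theta,v\sin\theta)$ are bounded uniformly in $\eps$. By (i), so are
those of $e$. The remainder $\mathcal R$ of the series can be made of arbitrarily high
order in $\eps$, and it obeys the interpolation inequality
$\|\mathcal R'\|\le{\rm const}\,(\|\mathcal R\|+\|\mathcal R\|^{1/2}\|\mathcal R''\|^{1/2})$.
By iteration, the series may be differentiated term by term any number of times.

(iv) By \eqref{eq:sym}, the Taylor polynomials in $\mathbf v$ of each coefficient and
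each remainder are polynomials in $v^2$ and $v^4\cos4\theta$. Taylor's theorem and
(iii) then supply the factor $v^4$ in \eqref{eq:A4} and the factor $v^8$ in
\eqref{eq:A8}. The same bounds hold for the $\theta$ derivatives. They also hold for
derivatives with respect to $\tau=\cos4\theta$, because a smooth even function of
period $\pi/2$ is a smooth function of $\tau$~\cite{whitney}.

It remains to minimize over $v$. Since $|u_\theta|\le\sqrt2$, the minima of
\eqref{eq:F} stay in a bounded range of $v$ when $\Lambda$ is fixed. For $\eps\to0$ the
radial equation is
\begin{equation}
\rho_1/v=1/(2\Lambda),
\label{eq:radial}
\end{equation}
and the radial curvature at a solution is $\rho_1/v-\partial_v\rho_1$. A weak field
along $\sin x$ only rotates the ground state of $h_1$. Thus $\rho_1/v$ is the
susceptibility of $\sin x$, while $\partial_v\rho_1$ is that of $\cos x$. In terms of
imaginary-time correlations,
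\begin{equation}
\frac{\rho_1}v-\partial_v\rho_1=2\int_0^\infty G(t)\,dt,\qquad
G(t)=\av{\sin x_0\sin x_t}-\av{\cos x_0\cos x_t}+\rho_1^2 .
\end{equation}
Following Ginibre~\cite{ginibre}, we take two independent copies $x=\eta+\chi$ and
$x'=\eta-\chi$. Then $G=2\av{\cos(\eta_0+\eta_t)\sin\chi_0\sin\chi_t}$, where $\eta$ and
$\chi$ are free Brownian paths on the circle, coupled by the weight
$\exp(2v\int\cos\eta\cos\chi\,dt)$. On a finite time interval we expand this weight,
and each term factorizes. The $\eta$ factor is a sum of Gaussian characteristic
functions and is nonnegative. The $\chi$ factor is nonnegative by the argument below
\eqref{eq:dyson}, applied to the reflections $\chi\to-\chi$ and $\chi\to\pi-\chi$.
Letting the interval grow gives $G\ge0$.

The function $G$ cannot vanish identically. Its first term contains the lowest odd
level of $h_1$, which differs from all even levels by Ince's theorem~\cite{ince}.
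Consequently $\rho_1/v$ falls from $1/q^2$ to zero with a strictly negative
derivative. For every $\Lambda>\Lambda_c=3/8$ and small $\eps$, the radial minimum is
unique and nondegenerate.

For the experimental configuration we have $\nu=-\eps/2$ and $\eps^2v^2=4U_0I$.
Equations \eqref{eq:e}--\eqref{eq:A8} give $\partial_\tau e<0$, so the balanced states
are the only ground states also in the presence of tunneling. The pinning energy per
atom is
\begin{equation}
e(v,\tfrac\pi4)-e(v,0)=\tfrac14U_0I\rho_2\,\big[1+\tfrac14\eps+O(\eps^2)\big].
\label{eq:barrier}
\end{equation}
For $\rho_2\to1$ this reduces to the classical estimate $U_0I/4$ of~\cite{lang}. Near
threshold $\rho_2\propto I$, which gives their $I^2$ law. The whole crossover is
governed by the single number $\rho_2$. Omitting direct scattering would change
$+\eps/4$ into $-\eps/4$.

\section{Low-energy excitations and superfluid fraction}
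\label{sec:modes}

To convert the curvature into a frequency we need the inertia of the mode. Consider a
ground state at $\theta=0$. Let $\beta$ be a small complex amplitude in the orthogonal
combination of cavity modes, whose profile is $u_\perp=\partial_\theta u_\theta$. This
perturbation is odd under $\xi\to-\xi$ and decouples from the radial one. It changes
$h$ by $B\,{\rm Re}\,\beta+\sigma U_0u_\perp^2|\beta|^2$, with
$B=\partial_\theta h/\sqrt I$. The linearized field equation is
\begin{equation}
i\dot\beta=\delta_\perp\beta+\tfrac N2\av B,\qquad
\delta_\perp=\delta+\sigma NU_0\av{u_\perp^2}>0 .
\end{equation}
The condensate remains in $\mathcal S$, where its excitation energies satisfy
$E_k\ge\Gamma$. Its response at frequency $\omega$ is
$\av B=-2\,{\rm Re}\,\beta\sum_k|B_{k0}|^2E_k/(E_k^2-\omega^2)$. Eliminating
${\rm Im}\,\beta$ gives
\begin{equation}
\frac{\omega^2}{\delta_\perp}=\delta_\perp-N\sum_k\frac{|B_{k0}|^2E_k}{E_k^2-\omega^2}.
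\end{equation}
At $\omega=0$ the right-hand side is half the second derivative of the total energy
with respect to ${\rm Re}\,\beta$. At a stationary point this equals
$N\partial_\theta^2e/2I$. Separating this static part, we obtain the exact mode equation
\begin{equation}
\tfrac12\partial_\theta^2e=\omega^2\Big[\frac I{N\delta_\perp}+M(\omega)\Big],\qquad
M(\omega)=\sum_k\frac{|(\partial_\theta h)_{k0}|^2}{E_k(E_k^2-\omega^2)} .
\label{eq:mode}
\end{equation}

The atomic inertia is $M(0)=\av{\partial_\theta\psi|(h-e)^{-1}|\partial_\theta\psi}$,
with the derivative taken at fixed $\xi$. By step (ii) it can be computed from the
formal series, and all errors carry a factor $v^2$ because $\partial_\theta h=O(v)$.
The $\theta$ derivative of the Schrieffer--Wolff transformation is $O(\eps^{3/2}v)$. At
this order it leads only into excited transverse levels, so it enters $M(0)$
quadratically. Within the lowest level
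$\partial_\theta\psi=-\psi_0'+O(\eps^2v)$. If $E_0$ is the ground-state energy of $H_0$,
it follows that
\begin{equation}
M(0)=\av{\psi_0'|(H_0-E_0)^{-1}|\psi_0'}+O(\eps^2v^2).
\end{equation}
Writing $(H_0-E_0)^{-1}\psi_0'=\psi_0\Theta$, we have $-q^2(\rho\Theta')'=\rho'/2$.
Therefore $\Theta'=-(1-J/\rho)/2q^2$, and periodicity of $\Theta$ fixes
$J=2\pi/\int\rho^{-1}dx$. The matrix element equals $-\frac12\int\rho\Theta'dx$, so that
\begin{equation}
M(0)=\frac{1-f_s}{4q^2}+O(\eps^2v^2),\qquad
f_s=\frac{(2\pi)^2}{\int_0^{2\pi}\rho^{-1}dx}.
\label{eq:M}
\end{equation}
This is Leggett's expression for the superfluid fraction~\cite{leggett}, which is
exact for a mean-field condensate modulated in one direction~\cite{chauveau}. As in his
argument, only the normal fraction moves with the crystal.

The ratio $(1-f_s)/v^2$ is bounded away from zero. For $v>0$ this follows from the
Cauchy--Schwarz inequality, and for $v\to0$ from the expansion given below. Hence
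$\partial_\theta^2e/M(0)=O(\eps^2v^2)$. For $0\le\omega<\Gamma$ the right-hand side of
\eqref{eq:mode} is increasing, and
$M(0)\le M(\omega)\le M(0)/(1-\omega^2/\Gamma^2)$. There is thus exactly one root in
this interval, and it is given by
\begin{equation}
\omega_G^2=\frac{\frac32\,\partial_\theta^2e}{1-f_s+3I/N\delta_\perp}\,[1+O(\eps^2)].
\label{eq:general}
\end{equation}
For the experimental configuration we insert \eqref{eq:e}--\eqref{eq:A8} and restore
the units:
\begin{equation}
\boxed{\;\omega_G^2=\frac{3E_RU_0I\,\rho_2}{1-f_s+3E_RI/N\delta_\perp}
\Big[1+\frac14\sqrt{\frac{E_R}V}+O\Big(\frac{E_R}V\Big)\Big].\;}
\label{eq:main}
\end{equation}
The relative error is uniform from threshold up to any fixed value of
$\Lambda/\Lambda_c$. To this accuracy $\rho_2$ and $f_s$ are those of the Mathieu ground
state with amplitude $\tilde v=v(1-5\eps/16)$.

As for a pinned charge-density wave~\cite{lra}, the squared frequency is a
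commensurability energy divided by an inertia. The photon term in the denominator is
of relative order $(E_R/\delta)^2$ and is negligible in practice. Equation
\eqref{eq:main} then determines the superfluid fraction from the gap, the photon
number and one Fourier component of the density.

Near threshold, $\psi_0\propto1+s\cos x+\frac18s^2\cos2x+\dots$ with
$s=\tilde v/q^2$. This gives $\rho_2\simeq\frac38s^2$ and $1-f_s\simeq2s^2$. For a
well-developed crystal, $\rho_2\to1$ and $f_s\to0$. To leading order in $\eps$, the two
limits of \eqref{eq:main} are
\begin{equation}
\omega_G\simeq\tfrac34\sqrt{E_RU_0I}\quad(v\ll1),\qquad
\omega_G\simeq\sqrt{3E_RU_0I}\quad(v\gg1).
\end{equation}
The frequency is proportional to $\sqrt I$ in both regimes, with coefficients that do
not depend on the pump strength. For the Higgs mass we use the Mathieu ground-state
energy $-v^2/2q^2+7v^4/32q^6+\dots$, which gives $m_H^2\simeq7v^2/4q^6$. Since
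$m_G^2\simeq3\eps^2v^2/16q^4$, the ratio at threshold is
\begin{equation}
\frac{m_G}{m_H}=\frac3{4\sqrt7}\sqrt{\frac{E_R}V}\;[1+O(\eps)] .
\end{equation}
This fixes the coefficient in the scaling $m_G/m_H\propto1/\Omega$ found
in~\cite{lang}.

For $V=38E_R$, $U_0=5\times10^{-4}E_R$ and
$E_R=2\pi\times3.7\,$kHz~\cite{lang,leonard2}, one has $E_R/V\simeq0.03$. The two limits
correspond to values of $\omega_G/(2\pi\sqrt I)$ of about $60\,$Hz and $150\,$Hz. These
numbers refer to the balanced state of the ideal model. They are not directly
comparable with the low-frequency resonance of~\cite{leonard2}, which was recorded in an
interacting gas with one cavity initially empty.

\section{Cancellation of the anisotropy for a blue-detuned pump}
\label{sec:cancel}

The positivity argument of section~\ref{sec:sign} fails for $\sigma=+1$. A
blue-detuned pump by itself holds the atoms at its nodes~\cite{zupancic}, so we add an
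auxiliary lattice $(V+V_p)\sin^2y$ that keeps them at the antinodes. This realizes
\eqref{eq:model} with an adjustable $\nu>0$. By \eqref{eq:osc}, the bending and
zero-point energies compensate at $\nu=1$, that is, at
\begin{equation}
V_p=\tfrac12\sqrt{VE_R}.
\end{equation}
The pump light shift is then one quarter of the transverse trap frequency. Both
energies have the same dependence on $x$ and on $I$, so to leading order a single
setting works for all intensities.

The cancellation survives at finite depth. By \eqref{eq:A4} and step (iii),
\begin{equation}
\partial_\nu A_4=-\tfrac1{32}\eps^2v^2\rho_2\,[1+O(\eps)]<0 .
\label{eq:dA}
\end{equation}
For every sufficiently small $\eps$, the exact coefficient $A_4/v^4$ therefore has a
unique zero near $\nu=1$, located at
\begin{equation}
\nu_*(v)=1-\eps\Big[\frac58+\frac{v(\rho_1+\rho_3)}{\rho_2}\Big]+O(\eps^2).
\label{eq:nustar}
\end{equation}
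At $\nu_*(0)=1-\frac{21}8\eps+O(\eps^2)$ the quartic Landau potential is exactly
isotropic. In~\cite{wu} this isotropy was obtained in the limit of infinite depth. Along
the whole line \eqref{eq:nustar}, Eq.~\eqref{eq:A8} gives
\begin{equation}
e(v,\theta)-e_0(v)=\frac3{4096}\,\eps^5v^4\rho_4\,[\cos8\theta+O(\eps)].
\label{eq:residual}
\end{equation}
Since $\rho_4\propto v^4$ at small $v$, the pinning energy at given intensity is now
proportional to $I^4$. The azimuthal curvature is proportional to $I^3$, so the law
$m_G\propto I^{1/2}$ is replaced by $m_G\propto I^{3/2}$.

We finally determine the self-consistent ground states near this line. Fix any
$\Lambda>\Lambda_c$, and let $\nu$ vary in an interval of width $O(\eps)$ around
$\nu_*$. Let $v_0$ be the minimum of the isotropic part of $F$, which is nondegenerate by
section~\ref{sec:GL}. In this interval the anisotropic part and its $v$ derivatives are
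$O(\eps^3)$. Relaxing $v$ at each angle therefore changes the energy only by
$O(\eps^6)$. In terms of $\tau=\cos4\theta$,
\begin{equation}
\bar F(\tau)\equiv\min_vF={\rm const}-A_4\tau+2A_8\tau^2+O(\eps^6),\qquad-1\le\tau\le1 .
\label{eq:Fbar}
\end{equation}
The coefficients are evaluated at $v_0$. The error estimate also holds for derivatives
with respect to $\tau$ and to the scaled variable $(\nu-1)/\eps$.

Because $A_8$ is positive and of order $\eps^5$, the function $\bar F$ is strictly
convex. By \eqref{eq:dA}, $\partial_\tau\bar F$ increases strictly with $\nu$. There are
thus unique values $\nu_-<\nu_+$ at which $\partial_\tau\bar F$ vanishes at $\tau=1$ and
at $\tau=-1$, respectively. They correspond to $A_4=\pm4A_8+O(\eps^6)$, so that
\begin{equation}
\nu_+-\nu_-=\frac3{16}\,\eps^3v_0^2\,\frac{\rho_4}{\rho_2}\,[1+O(\eps)].
\end{equation}
For $\nu\le\nu_-$ the ground state is balanced. For $\nu\ge\nu_+$ only one cavity is
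occupied, which is the regime of mutually exclusive orders named as a future goal
in~\cite{morales}. In between there are eight degenerate ground states, whose imbalance
$|I_1-I_2|/I=\sqrt{(1-\tau)/2}$ grows continuously from zero to one.

Throughout the window $[\nu_-,\nu_+]$, Eq.~\eqref{eq:Fbar} bounds the variation of the
energy around the entire circle by
\begin{equation}
\max\bar F-\min\bar F\le\frac3{512}\,\eps^5v_0^4\rho_4\,[1+O(\eps)].
\label{eq:flat}
\end{equation}
Compared with \eqref{eq:barrier} at the same $V$ and $\Lambda$, this is smaller by the
factor $\frac3{32}\eps^3v_0^2\rho_4/\rho_2$. On the balanced side
$\partial_\theta^2e=-16\,\partial_\tau\bar F(1)$, and \eqref{eq:general} together with
\eqref{eq:dA} yields
\begin{equation}
\omega_G^2=\frac34\,\frac{\eps^2v_0^2\rho_2\,(\nu_--\nu)}{1-f_s+3I/N\delta_\perp}\,
[1+O(\eps)] .
\label{eq:closing}
\end{equation}
The error is multiplicative, so the gap is exactly zero at $\nu=\nu_-$. At $\nu=\nu_+$
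the azimuthal curvature vanishes at the ground state $\theta=\pi/4$. A static rotation
then solves the linearized equations, and there is again a mode of zero frequency. Both
statements hold at any fixed distance above threshold, provided that the lattice is deep
enough.

These two zeros are critical points of the intensity imbalance, and the symmetry of the
Hamiltonian remains discrete. It is the flatness of the whole circle,
Eq.~\eqref{eq:flat}, that allows the crystal to slide over a full period. The narrow
window need not be resolved to obtain a gain. By \eqref{eq:dA}, a tuning error
$\Delta\nu$ large compared with its width still reduces the pinning energy to a fraction
of about $|\Delta\nu|$ of its red-detuned value.

\section{Conclusions}

We have determined the sign and the size of the explicit symmetry breaking in the
two-cavity supersolid and found a way to cancel it. For red detuning and isolated
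layers, a balanced state with a finite Goldstone mass is selected at all intensities
and positive temperatures. At $T=0$ and in a deep lattice, Eq.~\eqref{eq:main} replaces
the scaling laws and the classical estimate of~\cite{lang} by an asymptotically exact
frequency, which is tied to the superfluid fraction. For blue detuning, direct
intercavity scattering removes the fourfold anisotropy. This lowers the pinning energy
from order $V^{-1}$ to order $V^{-5/2}$ and closes the gap at two points inside the
ordered phase.

The results assume the exact symmetric geometry and do not include contact
interactions or cavity loss. We have established the orders of the remainders but not
their numerical constants. In particular, the first correction in \eqref{eq:nustar} is
sizable at $V=38E_R$, so at such depths the cancellation point would have to be located
by a band-structure calculation or by measurement. Its signature is the change from
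two equally bright cavities to a single bright one.

\end{document}
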